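\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the classification of multistationarity\\
for rank 1 mass action networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
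\maketitle

\begin{abstract}
Pantea and Voitiuk determined which mass action networks with one-dimensional
stoichiometric subspace admit multiple positive equilibria, and which admit
multiple nondegenerate ones. We give a short, self-contained proof of their
theorem. It treats any number of species and reactions at once, and uses neither
inheritance theorems nor the classification of small networks. Multiple
equilibria come from a connectedness argument, and the networks that have only
degenerate ones are read off from a second derivative. The proof also shows that
a network of rank 1 admits multiple nondegenerate equilibria exactly when it
admits a nondegenerate fold.
\end{abstract}

\section{Introduction}

A reaction network is multistationary if, for some rate constants, it has two
positive equilibria with the same conserved quantities. This property is the
usual mathematical explanation of biochemical switches, and one would like to
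recognize it from the list of reactions. There are general tools for the purpose,
among them sign conditions \cite{Feinberg,Signs} and inheritance theorems, which
carry nondegenerate equilibria from a small network to a larger one
\cite{Atoms,BP,BBHspecies}. Complete answers are known only for special families.

Joshi and Shiu \cite{JS} settled the cases of one species and of two reactions,
and asked whether their criterion extends as follows.

\begin{ques}[{\cite[Question 6.1]{JS}}]\label{q:JS}
Among networks with one-dimensional stoichiometric subspace, is multistationarity
characterized by the presence of both arrow patterns $(\to,\gets)$ and
$(\gets,\to)$ in one-species embedded networks?
\end{ques}

After partial results of Lin, Tang and Zhang \cite{LTZ}, Pantea and Voitiuk
\cite{PV} showed that the answer is yes, apart from networks with a single source
complex. They also identified the four classes of networks that have both
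patterns but cannot have two compatible nondegenerate equilibria. Their proof
starts from the results of \cite{JS}, works through the configurations of
reactions on two species, then on three, and reaches the general case by means of
two inheritance theorems.

We prove the same theorem directly. To a positive point $\eta$ we attach the
vector $u=v/\eta$, where $v$ spans the stoichiometric subspace, and we order the
source complexes $a$ by the values $a\cdot u$. Multiple equilibria exist exactly
when, for some $u$, this ordering does not favor one direction of reaction over
the other. Since $u$ ranges over a connected set, this answers
Question~\ref{q:JS}. If there are no multiple nondegenerate equilibria, then for
every such $u$ the points
\[
\Big(a\cdot u,\ (a\cdot u)^2-\sum_i a_iu_i^2\Big)\in\R^2,
\qquad a \text{ a source complex},
\]
must be collinear. This one condition yields all four exceptional classes.

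Section~\ref{sec:background} fixes terminology. Section~\ref{sec:rank1} reduces
the problem to a function of one variable and lists the special classes. The
theorem is stated and compared with earlier work in Section~\ref{sec:main}, and
proved in Section~\ref{sec:proofs}.

\section{Background}\label{sec:background}

\subsection{Reaction networks and kinetics}

We write $e_1,\dots,e_n$ for the unit vectors of $\R^n$, $\one$ for their sum,
and $x^a=\prod_i x_i^{a_i}$. For vectors, expressions such as $u^2$, $v/\eta$,
$e^u$ and $\log x$ are taken coordinatewise.

A \emph{reaction network} $\cN$ on $n$ species is a list of reactions
$a_k\to a_k'$, $k=1,\dots,r$, with $a_k\in\Z^n_{\ge0}$, $a_k'\in\Z^n$ and
$a'_k\ne a_k$. The $a_k$ are the \emph{source complexes}. The vectors $a_k'-a_k$
span the \emph{stoichiometric subspace}, whose dimension is the \emph{rank} of
$\cN$. Given rate constants $\kappa\in\R^r_{>0}$, the mass action vector field is
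\[
F(x)=\sum_{k=1}^r\kappa_kx^{a_k}(a_k'-a_k).
\]
We allow a reaction to be repeated in the list. This only splits a rate constant
into a sum, and has no effect on anything below.

\subsection{Compatibility classes and multistationarity}

Two points are \emph{compatible} if their difference lies in the stoichiometric
subspace. A \emph{positive equilibrium} is a zero $x\in\R^n_{>0}$ of $F$. It is
\emph{nondegenerate} if $DF(x)$ is injective on the stoichiometric subspace.

\begin{defn}[Capacity for MPE and MPNE]
$\cN$ has the \emph{capacity for MPE} (multiple positive equilibria) if for some
$\kappa$ it has two distinct compatible positive equilibria. It has the
\emph{capacity for MPNE} if these can both be taken nondegenerate.
\end{defn}

\subsection{Network projections}

For a nonempty set $I$ of species, the \emph{projection} $\cN_I$ is obtained by
keeping only the coordinates in $I$ and dropping reactions that become trivial.
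We say that $\cN$ has the \emph{pattern} $(\to,\gets)$ if some one-species
projection contains reactions $a\to a'$ and $b\to b'$ with $a<b$, $a'>a$ and
$b'<b$. The pattern $(\gets,\to)$ is defined in the same way, with $a<b$, $a'<a$
and $b'>b$. A network with both patterns is \emph{1-alt complete}.

\section{Rank 1 reaction networks}\label{sec:rank1}

\subsection{Preliminaries}

From now on $\cN$ has rank 1.

\medskip
\noindent{\bf Notation.}
\begin{enumerate}
\item $m$ is the number of distinct source complexes, and $v$ spans the
stoichiometric subspace. We write $a_k'-a_k=\lambda_kv$ and
$\sigma_k=\sign\lambda_k$.
\item $R^+=\{k\mid\sigma_k=1\}$ and $R^-=\{k\mid\sigma_k=-1\}$ index the
reactions in the two directions, and
\[
\Delta=\{a_k-a_l\mid k\in R^+,\ l\in R^-\}.
\]
\item $\cQ$ is the convex set
$\{u\in\R^n\mid \sign u_i=\sign v_i\text{ for all }i\}$.
\item For $u\in\cQ$ and \emph{weights} $w\in\R^r_{>0}$ we put
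\[
f(t)=f(u,w;t)=\sum_{k=1}^r\sigma_kw_k(\one+tu)^{a_k}.
\]
The domain of $f$ is the interval on which $\one+tu$ is positive. Zeros of $f$
are always taken in this interval.
\end{enumerate}
Checking the cases $v_i>0$ and $v_i<0$ in the definition of the patterns gives
\begin{equation}\label{eq:patterns}
\begin{aligned}
\cN\text{ has the pattern }(\gets,\to)&\iff d_iv_i>0
 \text{ for some }d\in\Delta\text{ and some }i,\\
\cN\text{ has the pattern }(\to,\gets)&\iff d_iv_i<0
 \text{ for some }d\in\Delta\text{ and some }i.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:f}
Given $\eta\in\R^n_{>0}$ and $\kappa$, let $u=v/\eta$ and
$w_k=|\lambda_k|\kappa_k\eta^{a_k}$. Then $\eta+tv$ is a positive equilibrium if
and only if $t$ is a zero of $f(u,w;\cdot)$, and it is nondegenerate if and only
if the zero is simple. Every pair $(u,w)\in\cQ\times\R^r_{>0}$ arises in this way.
\end{prop}
\begin{proof}
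We have $\eta_i+tv_i=\eta_i(1+tu_i)$, so $F(\eta+tv)=f(t)v$ and
$DF(\eta+tv)v=f'(t)v$. Given $(u,w)$, choose $\eta$ with $v/\eta=u$ and solve for
$\kappa$.
\end{proof}

We say that $\cN$ \emph{admits a fold} if $f(0)=f'(0)=0\ne f''(0)$ for some
$(u,w)$.

\medskip
\noindent{\bf The essential projection.}
Let $I$ be the set of species $i$ for which $v_i\neq0$ and $a_{ki}$ is not the
same for all $k$. If $I\ne\emptyset$, then $\cN_I$ is the \emph{essential
projection} of $\cN$. If $I$ contains all species, then $\cN$ is \emph{essential},
and in this case $\cQ$ is open in $\R^n$. The network $\cN_I$ is essential, and by
\eqref{eq:patterns} it has the same patterns as $\cN$.

\begin{prop}\label{prop:essential}
Suppose $I\ne\emptyset$. Then $\cN$ has the capacity for MPNE if and only if
$\cN_I$ does. The same holds for admitting a fold.
\end{prop}
\begin{proof}
For $i\notin I$ the factor $(1+tu_i)^{a_{ki}}$ does not depend on $k$. So $f$ is a
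positive smooth function times the corresponding function $f_I$ of $\cN_I$, and on
the domain of $f$ the two have the same zeros with the same multiplicities. Any
two given points in the domain of $f_I$ lie in the domain of $f$ once the $u_i$,
$i\notin I$, are chosen close enough to $0$.
\end{proof}

\subsection{Special classes of networks}

The following classes are those of \cite[Section 3.2]{PV}. We say that $\cN$ has a
\emph{zigzag} if $d_id_jv_iv_j<0$ for some $d\in\Delta$ and species $i,j$. The
\emph{slope} of the zigzag is $d_j/d_i$.

\begin{defn}[Class $\cS_1$]
$\cN\in\cS_1$ if $R^+$ and $R^-$ are nonempty and only one source complex remains
after the species with $v_i=0$ are deleted. By \eqref{eq:patterns}, this says that
$R^+$ and $R^-$ are nonempty and $\cN$ has neither pattern.
\end{defn}

\begin{defn}[Class $\cD$]\label{def:D}
Let $\cD=\cS_2^z\cup\cL\cup\cS_2^{nz}\cup\cC$, where an essential, 1-alt complete
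network belongs to
\begin{itemize}
\item $\cS_2^z$ if $n=2$, $m=2$ and it has a zigzag of slope $-1$;
\item $\cL$ if $n=2$, $m\ge3$, the source complexes lie on a line of slope $-1$,
and a point of that line weakly separates the sources of $R^+$ from those of
$R^-$ (that is, $\Delta\subset\R_{\ge0}(1,-1)$ or $\Delta\subset\R_{\ge0}(-1,1)$);
\item $\cS_2^{nz}$ if $m=2$ and it has no zigzag;
\item $\cC$ if $m\geq3$ and all source complexes lie in a \emph{corner}
$\gamma+\{0,e_1,\dots,e_n\}$ with $\gamma\in\Z^n$.
\end{itemize}
\end{defn}

\begin{rmk}
These definitions spell out two conventions of \cite{PV}. First, $\cS_1$ is
defined there under a standing assumption that the species with $v_i=0$ have been
deleted. The deletion matters: $\{X_1+X_2\to2X_1+X_2,\ X_1\to0\}$ has two source
complexes and neither pattern, yet every positive point with
$\kappa_1x_2=\kappa_2$ is an equilibrium. Second, networks in $\cL$ are understood
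to be 1-alt complete, and the separating point may lie on a coordinate axis. This
is how the class is described in \cite[Remark 3.17]{PV} and used in the proofs
there.
\end{rmk}

\section{Main result, examples, and discussion}\label{sec:main}

\subsection{The classification}

\begin{thm}[{Pantea and Voitiuk \cite[Theorem 4.1]{PV}}]\label{thm:main}
The following hold for every reaction network $\cN$ of rank 1.
\begin{itemize}
\item[(1)] $\cN$ has the capacity for MPE if and only if it is 1-alt complete or
belongs to $\cS_1$.
\item[(2)] Networks in $\cS_1$, and networks whose essential projection lies in
$\cD$, have the capacity for MPE but not for MPNE.
\item[(3)] Networks whose essential projection is 1-alt complete and lies outside
$\cD$ have the capacity for MPNE.
\end{itemize}
\end{thm}

In \cite{PV} part (1) is stated as a necessary condition, and the converse is
obtained from (2) and (3). Here both directions are proved together.

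\begin{ex}
For an integer $p\ge1$ consider the network
\[
X_1+X_2\to2X_2,\qquad (p+1)X_1+X_2\to(p+2)X_1,\qquad X_1+2X_2\to2X_1+X_2 .
\]
With $v=(1,-1)$ we have $\Delta=\{(p,0),(0,1)\}$, so the network is 1-alt
complete. For $u=(1,-1)$ and $w=(p+1,1,p)$,
\[
f(t)=(1-t^2)\big((1+t)^p-1-pt\big).
\]
If $p=1$, the network is in $\cC$ with $\gamma=(1,1)$, and $f$ vanishes
identically. If $p\ge2$, it is not in $\cD$, and $f$ exhibits a fold.
\end{ex}

The proof also gives the following.

\begin{cor}\label{cor:fold}
A network of rank 1 has the capacity for MPNE if and only if it admits a fold.
\end{cor}
\begin{proof}
A fold gives MPNE by Lemma~\ref{lem:fold}. Conversely, if $\cN$ has the capacity
for MPNE, then by parts (1) and (2) its essential projection is 1-alt complete and
not in $\cD$. Propositions~\ref{prop:nofold} and~\ref{prop:essential} then provide
a fold.
\end{proof}

\subsection{Discussion and past results}

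The statement of Theorem~\ref{thm:main}, the classes in it, and the reduction to a
function of one variable are due to Pantea and Voitiuk. Their proof of part (3)
\cite[Section 5.3]{PV} rests on the one-species and two-reaction theorems of
\cite{JS} and on inheritance under the addition of reactions \cite{Atoms,BP} and
of species \cite{BBHspecies}. It constructs explicit parameters for several
two-species configurations, shows by cases that every other two-species network
reduces to these or lies in $\cD$, and then assembles the planar projections of
larger networks class by class. They also report an earlier proof, which they
describe as longer; see also the thesis \cite{Voitiuk}.

All of this is replaced here by Lemmas~\ref{lem:affine} and~\ref{lem:corner} and
the two cases of Proposition~\ref{prop:nofold}. The new idea is to let $u$ vary,
so that the absence of a fold becomes a polynomial identity in $u$. The class
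$\cC$ then comes from the vanishing of a Wronskian of three monomials. Likewise,
the connectedness of $\cQ$ produces multiple equilibria in all 1-alt complete
networks at once, where \cite{PV} constructs them separately for each class in
$\cD$.

Several of the remaining steps have precedents. Describing two compatible
equilibria by the difference of their logarithms is a standard device
\cite{Feinberg,Signs}. Lin, Tang and Zhang proved the necessity in part (1) for
networks with finitely many equilibria in each class \cite[Theorem 4.3]{LTZ} by a
comparison close to the easy half of Lemma~\ref{lem:weights}. Concentrating the
rate constants on two reactions, as in the other half, appears in the proof of
their sufficient condition. Lemma~\ref{lem:fold} is the usual unfolding of a
double zero, used in \cite[Lemma 5.3]{PV}; a related perturbation theorem for
rank 1 is \cite[Theorem 6.1]{TX}. Section~\ref{sec:two} condenses the computations
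that exclude MPNE in \cite[Section 5.2]{PV}. Finally, for source complexes of
molecularity at most two, Corollary~\ref{cor:fold} is part of a theorem of Banaji,
Boros and Hofbauer \cite[Theorem 18]{BBHfold}. None of these results is assumed
below.

\section{Proofs}\label{sec:proofs}

If $R^+$ or $R^-$ is empty, there are no positive equilibria, no patterns, and
$\cN\notin\cS_1$, so the theorem holds. We assume that both sets are nonempty.

\begin{lem}\label{lem:weights}
Let $z\in\R^r$. The equations
\[
\sum_k\sigma_kw_k=0,\qquad\sum_k\sigma_kw_kz_k=0
\]
have a solution $w\in\R^r_{>0}$ if and only if the differences $z_k-z_l$, with
$k\in R^+$ and $l\in R^-$, are all zero or include both signs.
\end{lem}
\begin{proof}
After scaling, the first equation says that the weights sum to $1$ on each of
$R^+$ and $R^-$. Such weights form a convex set, and on it
\[
\sum_k\sigma_kw_kz_k=\sum_{k\in R^+,\ l\in R^-}w_kw_l(z_k-z_l).
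\]
This proves necessity, and also sufficiency when all differences vanish. Taking
$w_k$ and $w_l$ close to $1$ brings the sum close to $z_k-z_l$. So if both signs
occur, the sum has a zero by the intermediate value theorem.
\end{proof}

Define the relatively open subsets
\[
U^+=\{u\in\cQ\mid d\cdot u>0\text{ for some }d\in\Delta\},\qquad
U^-=\{u\in\cQ\mid d\cdot u<0\text{ for some }d\in\Delta\}
\]
of $\cQ$. Call $u\in\cQ$ \emph{balanced} if it lies in both or in neither. This is
the condition of Lemma~\ref{lem:weights} for $z_k=a_k\cdot u$. If $\cN$ is 1-alt
complete, then $U^+$ and $U^-$ are both nonempty, as one sees from
\eqref{eq:patterns} by making a single $|u_i|$ large.

\subsection{Proof of Theorem \ref{thm:main} (1): capacity for MPE}

Two distinct compatible equilibria can be written as $\eta$ and $\eta+tv$ with
$t>0$. So by Proposition~\ref{prop:f}, the capacity for MPE means that
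$f(0)=f(t)=0$ for some $u$, $w$ and $t>0$. The vector $\mu=\log(\one+tu)$ lies in
$\cQ$, and every $\mu\in\cQ$ occurs, with $t=1$ and $u=e^\mu-\one$. In terms of
$\mu$ the two equations are
\[
\sum_k\sigma_kw_k=0,\qquad\sum_k\sigma_kw_ke^{a_k\cdot\mu}=0 .
\]
Since the exponential is increasing, Lemma~\ref{lem:weights} shows that
\emph{$\cN$ has the capacity for MPE if and only if $\cQ$ contains a balanced
vector.}

If $\cN$ has neither pattern, that is, if $\cN\in\cS_1$, then
$U^+=U^-=\emptyset$ and every vector is balanced. If $\cN$ has exactly one
pattern, then by \eqref{eq:patterns} one of $U^+,U^-$ is $\cQ$ and the other is
empty, so no vector is balanced. If $\cN$ has both patterns, the nonempty
relatively open sets $U^+$ and $U^-$ cannot partition the connected set $\cQ$, so
some vector is balanced. \qed

\subsection{Proof of Theorem \ref{thm:main} (2): networks without MPNE}
\label{sec:two}

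The capacity for MPE follows from part (1). To exclude MPNE we may assume, by
Proposition~\ref{prop:essential}, that $\cN\in\cS_1\cup\cD$. It suffices to show
that if $f$ has two zeros, then it vanishes identically.

For $\cN\in\cS_1$, $f$ is a constant times $(\one+tu)^{a_1}$. For $\cN\in\cC$, it
is an affine function of $t$ times $(\one+tu)^\gamma$. In both cases the claim is
clear.

In the other three classes $a_k=a_1+p_kd$ with $p_k\in\Z$. Here $d=(1,-1)$ for
$\cS_2^z$ and $\cL$, and $d$ is the difference of the two source complexes for
$\cS_2^{nz}$. Thus
\[
f(t)=(\one+tu)^{a_1}\,h(y(t)),\qquad\text{where }\
y(t)=(\one+tu)^d,\quad h(y)=\sum_k\sigma_kw_ky^{p_k}.
\]
The function $y(t)$ is constant or injective. Indeed, for $d=(1,-1)$ it is a
quotient of affine functions, and for $\cS_2^{nz}$ all terms of
$y'/y=\sum_id_iu_i/(1+tu_i)$ are nonzero with the same sign, because there is no
zigzag. The coefficients of $h$ change sign at most once, because either $m=2$ or
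the exponents from $R^+$ and $R^-$ are weakly separated. By Descartes' rule of
signs, $h$ is identically zero or has at most one positive zero. So if $f$ has two
zeros, then $y$ is constant or $h\equiv0$, and either way $f\equiv0$. \qed

\subsection{Proof of Theorem \ref{thm:main} (3): capacity for MPNE}

\begin{lem}\label{lem:fold}
If $\cN$ admits a fold, then it has the capacity for MPNE.
\end{lem}
\begin{proof}
Write $f=f^+-f^-$, where the positive functions $f^\pm$ collect the terms from
$R^\pm$. The quotient $g=f^+/f^-=1+f/f^-$ satisfies $g'(0)=0\ne g''(0)$. Hence $g$
takes a common value $\rho>0$ at two points $t_1<0<t_2$ where $g'\neq0$. These are
simple zeros of $f^+-\rho f^-=f^-\cdot(g-\rho)$, which is the function $f$ obtained
by multiplying the weights on $R^-$ by $\rho$.
\end{proof}

For $a\in\Z^n$, the first two derivatives of $(\one+tu)^a$ at $t=0$ are $a\cdot u$
and
\[
q_a(u)=(a\cdot u)^2-a\cdot u^2
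=\sum_ia_i(a_i-1)u_i^2+2\sum_{i<j}a_ia_ju_iu_j .
\]
Note that $q_a$ is the zero polynomial only for $a\in\{0,e_1,\dots,e_n\}$.

\begin{lem}\label{lem:affine}
Suppose $\cN$ admits no fold and $u$ is balanced. Then there are
$\alpha,\beta\in\R$ such that $q_a(u)=\alpha+\beta\,(a\cdot u)$ for all source
complexes $a$.
\end{lem}
\begin{proof}
With $u$ fixed, regard
\[
f(0)=\sum_k\sigma_kw_k,\qquad f'(0)=\sum_k\sigma_kw_k\,(a_k\cdot u),\qquad
f''(0)=\sum_k\sigma_kw_k\,q_{a_k}(u)
\]
as linear forms in $w\in\R^r$. By Lemma~\ref{lem:weights}, the common kernel of
the first two meets the open orthant $\R^r_{>0}$. As there is no fold, the third
form vanishes on this intersection, and hence on the whole common kernel. It is
therefore a linear combination of the first two. Now compare the coefficients of
each $w_k$.
\end{proof}

\begin{lem}\label{lem:corner}
Let $A\subset\Z^n$ have at least three elements. Suppose that for all $a,b,c\in A$
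\[
W(u)=\det\begin{pmatrix}
1&a\cdot u&q_a(u)\\
1&b\cdot u&q_b(u)\\
1&c\cdot u&q_c(u)
\end{pmatrix}
\]
is the zero polynomial. Then $A\subset\gamma+\{0,e_1,\dots,e_n\}$ for some
$\gamma\in\Z^n$.
\end{lem}
\begin{proof}
Take distinct $a,b,c\in A$. The value $W(e_i)$ is the Vandermonde determinant of
$a_i,b_i,c_i$, so two of these numbers are equal. Call their common value
$\gamma_i$. Subtracting $\gamma$ from $a$, $b$ and $c$ does not change $W$. It
amounts to column operations, because
$q_{a-\gamma}(u)=q_a(u)-2(\gamma\cdot u)(a\cdot u)+q_{-\gamma}(u)$.

After this translation $a$, $b$ and $c$ have pairwise disjoint supports. In the
expansion
\[
W(u)=q_a(u)\,\big((c-b)\cdot u\big)+q_b(u)\,\big((a-c)\cdot u\big)
+q_c(u)\,\big((b-a)\cdot u\big),
\]
the first summand is exactly the part of degree two in the variables $u_i$ with
$a_i\ne0$, so it is zero. Since $b\ne c$, we get $q_a=0$, and so
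$a\in\{0,e_1,\dots,e_n\}$. The same holds for $b$ and $c$.

Thus the original $a,b,c$ lie in $\gamma+\{0,e_1,\dots,e_n\}$. This forces
$\gamma$ to be the coordinatewise minimum of $a$ and $b$. So with $a$ and $b$
fixed, the same $\gamma$ serves for every $c$.
\end{proof}

By Proposition~\ref{prop:essential} and Lemma~\ref{lem:fold}, the next proposition
completes the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:nofold}
If $\cN$ is essential and 1-alt complete and admits no fold, then $\cN\in\cD$.
\end{prop}
\begin{proof}
The sets $U^+$ and $U^-$ are nonempty and open in $\R^n$, and $m\ge2$.

\smallskip
\noindent{\bf Case 1: $m\ge3$ and $U^+\cap U^-\neq\emptyset$.}
Every vector in the open set $U^+\cap U^-$ is balanced. By Lemma~\ref{lem:affine},
the polynomial $W$ of any three source complexes vanishes on this set, and hence
identically. By Lemma~\ref{lem:corner}, $\cN\in\cC$.

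\smallskip
\noindent{\bf Case 2: $m=2$ or $U^+\cap U^-=\emptyset$.}
We first show that $\Delta$ spans a line. This is clear if $m=2$. Otherwise fix
$u^+\in U^+$. For any $u^-\in U^-$, the segment from $u^+$ to $u^-$ is connected,
so it contains a point outside $U^+\cup U^-$. That point lies in $\Delta^\perp$
and differs from $u^+$, so $u^-\in\Delta^\perp+\R u^+$. Since $U^-$ is open,
$\Delta^\perp+\R u^+=\R^n$, and $\Delta$ spans a line.

Fix a nonzero $d\in\Delta$. The difference of two source complexes lies in the
span of $\Delta$, so it is a multiple of $d$. Since $\cN$ is essential, all the
products $d_iv_i$ are therefore nonzero.

Suppose these products have the same sign. Then $\cN$ has no zigzag, and every
nonzero multiple of $d\cdot u$ has constant sign on $\cQ$. So $U^+=U^-=\cQ$, which
in Case 2 means that $m=2$. Thus $\cN\in\cS_2^{nz}$.

Suppose instead that both signs occur. Then $n\geq2$, $\cN$ has a zigzag, and
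$\cQ$ meets the hyperplane $d^\perp$. Each $u\in\cQ\cap d^\perp$ is balanced, and
$a\cdot u$ is the same for all source complexes $a$. By Lemma~\ref{lem:affine} so
is $q_a(u)$, which gives $d\cdot u^2=0$. This quadratic form vanishes on a
nonempty relatively open subset of $d^\perp$, and hence on all of $d^\perp$.
Taking $u=e_i/d_i-e_j/d_j$, we find
\[
d_i=-d_j\qquad\text{for all }i\neq j .
\]
Three nonzero numbers cannot be pairwise opposite, so $n=2$ and $d$ has slope
$-1$. If $m=2$, then $\cN\in\cS_2^z$. If $m\ge3$, then $\Delta$ contains no
negative multiple of $d$, since otherwise any $u\in\cQ\setminus d^\perp$ would lie
in $U^+\cap U^-$. Thus $\Delta\subset\R_{\ge0}\,d$ and $\cN\in\cL$.
\end{proof}

\end{document}
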